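\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\textnormal{\textsc{Cost}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{A near-linear time approximation scheme for geometric transportation without quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geometric transportation problem, each of \(n\) points in \(\R^d\) has a real supply, and the surpluses must be moved to the deficits at minimum total Euclidean cost.
Fox and Lu proved that a \((1+\eps)\)-approximate transportation map can be found in \(n\eps^{-O(d)}\log^{O(d)} n\) time, whatever the spread of the points and the size of the supplies.

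We give a short, self-contained proof of their theorem with a deterministic algorithm.
Its main ingredient is a sparse preconditioner made of products of hat functions, read off from one balanced search tree per coordinate.
These trees depend only on the order of the coordinates, so the spread never enters the argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a dimension \(d\).
An instance of the \EMPH{geometric transportation problem} is a set \(P\subset\R^d\) of \(n\) points with real \EMPH{supplies} \(\mu:P\to\R\) that sum to zero.
A \EMPH{transportation map} is a function \(\tau:P\times P\to\R_{\ge0}\) with \(\sum_{r}\tau(q,r)-\sum_{p}\tau(p,q)=\mu(q)\) at every \(q\in P\), and its \EMPH{cost} is \(\sum_{p,q}\tau(p,q)\norm{q-p}_2\).
The least possible cost, \(\cost(P,\mu)\), is known as the earth mover's distance or \(1\)-Wasserstein distance between the positive and negative parts of \(\mu\).

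Orlin's minimum cost flow algorithm~\cite{Orlin} solves the problem exactly in roughly cubic time.
Near-linear time approximation schemes came first for unit supplies~\cite{RA}.
For general supplies, Agarwal \emph{et al.}~\cite{AFPVX} gave a constant factor approximation in \(O(n^{1+\eps})\) expected time.
Khesin, Nikolov, and Paramonov~\cite{KNP} then used Sherman's preconditioning framework~\cite{Sherman} to obtain a \((1+\eps)\)-approximation.
Its running time is near-linear in \(n\) but grows with the \emph{spread} of \(P\), the ratio of the largest to the smallest pairwise distance.

Fox and Lu~\cite{FL1} removed the dependence on the spread.
Their proof uses a conditionally compressed quadtree with independent random shifts, moats around the points, a decomposition into subproblems, a dense preconditioner applied implicitly, and a splay tree structure for extracting the map.
They later gave a deterministic \(O(n\eps^{-(d+2)}\log^5 n\log\log n)\) time algorithm based on warped quadtrees~\cite{FL2}.
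Agarwal \emph{et al.}~\cite{ARSY} gave a greedy primal-dual approach for polynomially bounded spread.

The simplest earlier route to the theorem that we know is to build a Euclidean spanner~\cite{CK}, run Fox's transshipment algorithm~\cite{Fox} on it, and extract a map as in~\cite{FL2}.
That algorithm builds a sequence of graph minors to cover the distance scales, and a Thorup--Zwick distance oracle in each minor.
From these it derives a cost approximator, which it passes to Zuzic's boosting framework~\cite{Zuzic}.
Every one of the spread-independent proofs organizes the input by distance scale, and must then cope with the unbounded number of scales.

\subsection{Our results and approach}

We prove the main theorem of~\cite{FL1} in the following deterministic form.

\begin{theorem}\label{thm:main}
Given \(n\) points \(P\subset\R^d\), real supplies \(\mu\) summing to zero, and \(0<\eps\le1\), a deterministic algorithm computes a transportation map of cost at most \((1+\eps)\cdot\cost(P,\mu)\) in time
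\[
O\bigl(n\,\eps^{-(d+2)}\log^{4d+2}(n/\eps)\bigr)\;\le\; n\,\eps^{-O(d)}\log^{O(d)}n .
\]
The map sends mass only from points of positive supply to points of negative supply.
\end{theorem}

The bound has more logarithmic factors than that of~\cite{FL2}; what we offer is the proof.
It has no distance scales, uses no data structure beyond static search trees, lists, and a priority queue, and invokes no result from the papers we cite.
We keep the three stages of~\cite{KNP,FL1}, namely a sparse graph, a preconditioned flow computation, and the recovery of a map.
Two observations make them short.

The first concerns the preconditioner.
A balanced search tree on a set of reals defines a basis of hat functions, one per node, and each number in the set lies under only logarithmically many hats.
Take a product of \(d\) hats, one for each coordinate, and multiply it by the \emph{smallest} of their widths.
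This factor is small enough to make the product \(1\)-Lipschitz in the \(\ell_1\) metric.
It is also large enough, up to a constant, to pay for routing the corresponding element of the dual basis.
The scaled products are the rows of our preconditioner.
Its sparsity and its quality both come from counting ancestors in balanced trees.

The second concerns recovery.
Shortcutting flow past a vertex can be done without increasing the number of arcs.
If we always choose a vertex of minimum degree, the number of shortcuts is therefore bounded by a harmonic sum.
This works for any flow, including one with cycles.

We have not seen either observation used for this problem, but they have close relatives.
Hat functions of this kind form the Faber--Schauder system, and their products are the hierarchical basis of sparse grids~\cite{BG}.
Shirdhonkar and Jacobs~\cite{SJ} estimate the earth mover's distance by weighted wavelet coefficients, and the preconditioners of~\cite{ASZ,FL2} split supply fractionally among nearby grid cells; these constructions are indexed by scale.
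Shortcutting is used in~\cite{KNP,FL1,FL2}, and our way of counting shortcuts is the one Kyng and Sachdeva~\cite{KS} use for approximate Gaussian elimination.
The remaining parts are adaptations of known ideas, proved here for completeness.
The sparse graph combines the median splits of the Manhattan networks of Gudmundsson \emph{et al.}~\cite{GKKS} with a finite set of directions, as in Yao~\cite{Yao}.
The solver is Sherman's method~\cite{Sherman} in the multiplicative weights form of Zuzic~\cite{Zuzic}, with the standard analysis~\cite{AHK}.

As in~\cite{FL1}, real numbers may be added, subtracted, multiplied, divided, and compared at unit cost, and there is no floor function.
Hidden constants depend only on \(d\), and a map is returned as the list of its non-zero entries.
The proof uses only that the norm lies between \(\norm{\cdot}_\infty\) and \(\norm{\cdot}_1\) and can be evaluated approximately, so it applies to the other \(L_p\) metrics too.
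Section~\ref{sec:graph} builds the graph, Section~\ref{sec:flow} computes a flow, and Section~\ref{sec:recover} turns the flow into a map.

\section{Reduction to a flow problem in a sparse graph}\label{sec:graph}

We assume \(\mu\neq0\), since otherwise the zero map is optimal; in particular \(n\ge2\).
Let \(\eps_0\) be the largest power of \(1/2\) that is at most \(\eps/2^{d+3}\).
We write \(\one_u\) for the indicator function of a point \(u\), and we extend functions on finite point sets, such as \(\mu\), by zero.

A \EMPH{flow} \(f\) is a finite list of arcs \(e=(u,v)\) between distinct points of \(\R^d\), each carrying an amount \(f_e>0\).
Parallel arcs are allowed, and an arc of amount zero is dropped.
The \EMPH{divergence} of \(f\) is \(\dv f=\sum_{e=(u,v)} f_e(\one_u-\one_v)\), and its \EMPH{cost} is \(\sum_{e=(u,v)} f_e\norm{u-v}_2\).
We add flows by concatenating their lists.
We multiply a flow by a real \(c\) by multiplying its amounts by \(|c|\) and reversing its arcs if \(c<0\).
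Divergence is linear under these operations.

\subsection{Construction of the graph}\label{sec:construction}

Let \(S\) be a finite point set with coordinates in some basis of \(\R^d\).
Its \EMPH{coordinate trees} are \(T_1,\dots,T_d\), where \(T_k\) is a binary search tree of minimum height on the distinct \(k\)th coordinates of \(S\).
We identify a node with its key and count it as its own ancestor.
Recall that the lowest common ancestor of two nodes lies between them, possibly equal to one of them.
A point \(z\in T_1\times\dots\times T_d\) is an \EMPH{ancestor} of \(p\in S\) if \(z_k\) is an ancestor of \(p_k\) in \(T_k\) for every \(k\).
If \(|S|<2^H\) for an integer \(H\), then each point has at most \(H^d\) ancestors.

Consider every pair \((i,\xi)\) in which \(i\in\{1,\dots,d\}\) and \(\xi\in[-1,1]^d\) is a vector of integer multiples of \(\eps_0\) with \(\xi_i=1\).
For each such pair, replace the \(i\)th standard basis vector by \(\xi\), and build the coordinate trees of \(P\) in the resulting basis.
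Join each \(p\in P\) to each of its ancestors \(z\neq p\), viewed as a point of \(\R^d\), by the two arcs \((p,z)\) and \((z,p)\).
Let \(E\) be the set of all these arcs, let \(V\) be the set of their endpoints, and let \(G=(V,E)\).
There are \(O(\eps^{-(d-1)})\) bases, so
\[
|V|\le m:=|E|=O\bigl(n\,\eps^{-(d-1)}\log^d n\bigr).
\]

Give each arc \(e=(u,v)\) a \EMPH{length} \(\ell_e\) with \(\norm{u-v}_2\le\ell_e\le(1+\eps_0)\norm{u-v}_2\).
This needs no square roots: bisect \(O(\log(1/\eps_0))\) times between \(\norm{u-v}_\infty\) and \(d\norm{u-v}_\infty\), comparing squares.
Coincident points are identified by sorting, and the whole construction takes \(O(n\eps^{-(d-1)}\log^{d+1}(n/\eps))\) time.
Put \(\rho=(1+\eps_0)(1+2d\eps_0)\).

\begin{lemma}\label{lem:spanner}
For any distinct \(p,q\in P\), the graph \(G\) has a path from \(p\) to \(q\) of length at most \(\rho\norm{q-p}_2\).
In particular, \(P\subseteq V\).
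\end{lemma}

\begin{proof}
Choose \(i\) so that \(\alpha=q_i-p_i\) has the largest absolute value, and round the coordinates of \((q-p)/\alpha\) to multiples of \(\eps_0\) to get \(\xi\).
Then
\[
q-p=\alpha\xi+y,\qquad\text{where } y_i=0 \text{ and } \norm{y}_1\le d\eps_0|\alpha|\le d\eps_0\norm{q-p}_2 .
\]
In the basis of \((i,\xi)\), let \(z\) be the point whose \(k\)th coordinate is the lowest common ancestor of the \(k\)th coordinates of \(p\) and \(q\), for each \(k\).
It is an ancestor of both points, so \(p,z,q\) is a path in \(G\) once any repeated point is omitted.

Each coordinate of \(z\) in this basis lies between those of \(p\) and \(q\).
Hence \(z-p=\lambda\alpha\xi+y'\) and \(q-z=(1-\lambda)\alpha\xi+y''\), with \(0\le\lambda\le1\) and \(\norm{y'}_1+\norm{y''}_1=\norm{y}_1\).
It follows that
\[
\norm{z-p}_2+\norm{q-z}_2\le\norm{\alpha\xi}_2+\norm{y}_1\le\norm{q-p}_2+2\norm{y}_1\le(1+2d\eps_0)\norm{q-p}_2 .
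\]
Passing to the lengths \(\ell_e\) loses a further factor of at most \(1+\eps_0\).
\end{proof}

\subsection{Reduction to a choice of arc weights}

For a budget \(g>0\) and a probability distribution \(\pi\) on \(E\), let \(f(g,\pi)\) be the flow that sends \(g\pi_e/\ell_e\) along each arc \(e\in E\).
Its cost is at most \(g\).

\begin{lemma}\label{lem:feasible}
If \(g\ge\rho\cdot\cost(P,\mu)\), then \(\dv f(g,\pi^*)=\mu\) for some distribution \(\pi^*\).
\end{lemma}

\begin{proof}
Route an optimal map along the paths of Lemma~\ref{lem:spanner}.
This gives amounts \(f_e\ge0\) on \(E\) with divergence \(\mu\) and \(\sum_e\ell_ef_e\le g\).
Add equal amounts to one arc and its reverse until the sum is \(g\), and set \(\pi^*_e=\ell_ef_e/g\).
\end{proof}

\section{Approximating the optimal flow}\label{sec:flow}

From now on, all coordinates are in the standard basis.
Let \(H\) be the least integer with \(2^H>m\), so that \(H=O(\log(n/\eps))\), and let \(\kappa=2dH^d\).

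\subsection{Solving with a preconditioner}

The solver needs a matrix with the following properties, which we construct in Section~\ref{sec:precond}.

\begin{lemma}\label{lem:B}
In \(O(mH^{d+1})\) time, we can compute a matrix \(B\) with columns indexed by \(V\), at most \(mH^d\) rows, and at most \(H^d\) non-zero entries per column, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\norm{B(\one_u-\one_v)}_1\le\kappa\norm{u-v}_2\) for all \(u,v\in V\).
\item Given \(b\in\R^V\) with \(\sum_v b_v=0\), we can compute in \(O(mH^d)\) time a flow with divergence \(b\), cost at most \(2^d\norm{Bb}_1\), and \(O(mH^d)\) arcs.
\end{enumerate}
\end{lemma}

The flow in (b) need not lie in \(G\).

Let \(g_0=\norm{B\mu}_1/\kappa\), which is positive by (b).
For a budget \(g\ge g_0\) and an arc \(e=(u,v)\in E\), define
\[
a_e=\frac{B(\one_u-\one_v)}{\ell_e}-\frac{B\mu}{g}.
\]
Then \(\norm{a_e}_1\le2\kappa\) by (a), and for every distribution \(\pi\),
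\begin{equation}\label{eq:residual}
\sum_e\pi_ea_e=\frac1g\,B\bigl(\dv f(g,\pi)-\mu\bigr).
\end{equation}
The procedure \(\Test(g)\) looks for a distribution that makes this vector small.
It sets \(\eta=\eps_0/(8\kappa^2)\), starts with weights \(W_e=1\), and performs up to \(R=16\kappa^2H/\eps_0^2\) rounds of the following steps.
\begin{enumerate}
\item Let \(\pi_e=W_e/\sum_{e'}W_{e'}\) and \(r=\sum_e\pi_ea_e\). If \(\norm{r}_1\le\eps_0\), then \emph{succeed} and return \(\pi\).
\item Otherwise, let \(s\) be the vector of signs of \(r\), and multiply each \(W_e\) by \(1-\eta\langle s,a_e\rangle\).
\end{enumerate}
A round takes \(O(mH^d)\) time.
Indeed, \eqref{eq:residual} gives \(r\) with one multiplication by \(B\), and with \(\phi=B^Ts\) we have \(\langle s,a_e\rangle=(\phi_u-\phi_v)/\ell_e-\langle\phi,\mu\rangle/g\).

\begin{lemma}\label{lem:test}
If \(g\ge g_0\) and \(g\ge\rho\cdot\cost(P,\mu)\), then \(\Test(g)\) succeeds.
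\end{lemma}

\begin{proof}
Suppose all \(R\) rounds fail.
In each round, the numbers \(y_e=\eta\langle s,a_e\rangle\) satisfy \(|y_e|\le2\eta\kappa\le1/2\), so the weights stay positive.
The total weight is multiplied by \(1-\sum_e\pi_ey_e=1-\eta\norm{r}_1\le e^{-\eta\eps_0}\).

Now take \(\pi^*\) from Lemma~\ref{lem:feasible}.
By~\eqref{eq:residual}, \(\sum_e\pi^*_ey_e=0\) in every round.
Since \(\ln(1-y)\ge-y-y^2\) for \(|y|\le1/2\), each round decreases \(\sum_e\pi^*_e\ln W_e\) by at most \(4\eta^2\kappa^2=\eta\eps_0/2\).
So the final weights satisfy
\[
-R\eta\eps_0/2\le\sum_e\pi^*_e\ln W_e\le\ln\sum_eW_e\le\ln m-R\eta\eps_0 .
\]
This is impossible, because \(R\eta\eps_0/2=H>\ln m\).
\end{proof}

\begin{lemma}\label{lem:flow}
In \(O(m\eps^{-3}H^{3d+2})\) time, we can compute a flow with divergence \(\mu\), cost at most \((1+\eps)\cdot\cost(P,\mu)\), and \(O(mH^d)\) arcs.
\end{lemma}

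\begin{proof}
We have
\[
g_0\le\cost(P,\mu)\le2^d\kappa g_0 .
\]
For the first inequality, write \(\mu=\sum_{p,q}\tau(p,q)(\one_p-\one_q)\) for an optimal map \(\tau\) and apply Lemma~\ref{lem:B}(a).
For the second, apply Lemma~\ref{lem:B}(b) to \(\mu\) and turn the flow into a map by Lemma~\ref{lem:recover}, whose proof does not depend on this section.

Run \(\Test(g)\) for \(g=g_0,(1+\eps_0)g_0,(1+\eps_0)^2g_0,\dots\) until it succeeds with some \(\pi\).
By Lemma~\ref{lem:test}, the last budget satisfies \(g\le(1+\eps_0)\rho\cdot\cost(P,\mu)\).
Thus there are \(O(\eps^{-1}\log\kappa)=O(\eps^{-1}H)\) tests, each with \(O(\eps^{-2}H^{2d+1})\) rounds, which gives the time bound.

The unrouted supply \(b=\mu-\dv f(g,\pi)\) sums to zero, and \(\norm{Bb}_1\le\eps_0g\) by~\eqref{eq:residual}.
Add to \(f(g,\pi)\) the flow that Lemma~\ref{lem:B}(b) provides for \(b\).
The sum has divergence exactly \(\mu\) and cost at most \((1+2^d\eps_0)g\).
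Its ratio to \(\cost(P,\mu)\) is at most
\[
(1+2^d\eps_0)(1+\eps_0)^2(1+2d\eps_0)\le\exp(2^{d+2}\eps_0)\le e^{\eps/2}\le1+\eps .\qedhere
\]
\end{proof}

\subsection{Constructing the preconditioner}\label{sec:precond}

We begin in one dimension.
For a finite non-empty set \(Y\subset\R\), call a scalar or vector valued function on \(\R\) \EMPH{\(Y\)-linear} if it is continuous, affine between consecutive elements of \(Y\), and constant on each of the two outer rays.
Such a function is determined by its values on \(Y\), and it remains \(Y\)-linear when \(Y\) is enlarged.
Let \(I_Y\) be the \(Y\)-linear function with \(I_Y(y)=\one_y\) for all \(y\in Y\), and let \(I_\emptyset=0\).
In other words, \(I_Y(t)\) divides a unit of mass at \(t\) between the neighbors of \(t\) in \(Y\) by linear interpolation.

Fix a binary search tree on a finite set of reals.
For a node \(x\), let \(A(x)\) be its set of proper ancestors, and let \(A^+(x)=A(x)\cup\{x\}\).
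We associate three objects with \(x\):
\begin{itemize}
\item its \EMPH{hat} \(h_x\), the \(A^+(x)\)-linear function that is \(1\) at \(x\) and \(0\) on \(A(x)\);
\item its \EMPH{width} \(w_x\), the distance from \(x\) to the nearest element of \(A(x)\);
\item its \EMPH{stencil} \(\sigma_x=\one_x-I_{A(x)}(x)\).
\end{itemize}
At the root, \(h_x\equiv1\), \(w_x=\infty\), and \(\sigma_x=\one_x\).
Every hat \(h_x\) takes values in \([0,1]\) and is \((1/w_x)\)-Lipschitz.
Every stencil has at most three non-zero entries and satisfies \(\norm{\sigma_x}_1\le2\).

\begin{lemma}\label{lem:1d}
Let \(x\) and \(t\) be nodes of the tree.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(x\) is not an ancestor of \(t\), then \(h_x(t)=0\).
\item We have \(\one_t=\sum_{x'}h_{x'}(t)\,\sigma_{x'}\), where the sum is over all nodes.
\item If \(x\) is not the root, then \(\sigma_x\) is the divergence of a flow on \(\R\) with at most two arcs and cost at most \(2w_x\).
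\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lowest common ancestor \(c\) of \(x\) and \(t\) belongs to \(A(x)\) and lies between \(x\) and \(t\).
The hat \(h_x\) vanishes on the whole closed ray that starts at \(c\) and points away from \(x\).

(ii) For every node \(x'\) and every real \(y\),
\[
I_{A^+(x')}(y)-I_{A(x')}(y)=h_{x'}(y)\,\sigma_{x'} ,
\]
because both sides are \(A^+(x')\)-linear in \(y\), vanish on \(A(x')\), and equal \(\sigma_{x'}\) at \(x'\).
Put \(y=t\) and sum over the ancestors \(x'\) of \(t\).
The left side telescopes to \(I_{A^+(t)}(t)=\one_t\), and the other nodes contribute nothing by (i).

(iii) If \(A(x)\) lies on one side of \(x\), send one unit from \(x\) to the nearest element of \(A(x)\), at cost \(w_x\).
Otherwise, let the neighbors of \(x\) in \(A(x)\) be \(x-\beta\) and \(x+\gamma\), where \(\beta,\gamma>0\).
Send \(\gamma/(\beta+\gamma)\) to the first and \(\beta/(\beta+\gamma)\) to the second.
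The cost is \(2\beta\gamma/(\beta+\gamma)\le2\min\{\beta,\gamma\}=2w_x\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Build the coordinate trees \(T_1,\dots,T_d\) of \(V\).
For \(z\in T_1\times\dots\times T_d\) and \(y\in\R^d\), define
\[
h_z(y)=\prod_{k=1}^dh_{z_k}(y_k),\qquad
\sigma_z(y)=\prod_{k=1}^d\sigma_{z_k}(y_k),\qquad
w_z=\min_kw_{z_k},
\]
where the objects with subscript \(z_k\) are taken in \(T_k\).
Let \(o\) be the tuple of roots.
Then \(h_o\equiv1\), and \(0<w_z<\infty\) for all \(z\neq o\).
The preconditioner is
\[
B_{z,v}=w_z\,h_z(v)\qquad(z\neq o,\ v\in V),
\]
with its zero rows omitted.

By Lemma~\ref{lem:1d}(i), \(B_{z,v}=0\) unless \(z\) is one of the at most \(H^d\) ancestors of \(v\).
One top-down pass over each tree finds the nearest proper ancestor on either side of every node, after which each entry takes constant time to evaluate.
Listing these entries and sorting them by row takes \(O(mH^{d+1})\) time.

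(a) The vector \(B(\one_u-\one_v)\) has at most \(2H^d\) non-zero entries.
All factors of \(h_z\) lie in \([0,1]\), so by changing one factor at a time we can bound each entry:
\[
w_z\,|h_z(u)-h_z(v)|\le w_z\sum_{k=1}^d\frac{|u_k-v_k|}{w_{z_k}}\le\norm{u-v}_1\le d\norm{u-v}_2 .
\]

(b) Multiplying the identities of Lemma~\ref{lem:1d}(ii) for the \(d\) coordinates of \(v\in V\) gives \(\one_v=\sum_zh_z(v)\sigma_z\).
Multiply by \(b_v\) and sum over \(v\).
The coefficient of \(\sigma_o\) is \(\sum_vb_v=0\), so
\[
b=\sum_{z\neq o}\frac{(Bb)_z}{w_z}\,\sigma_z .
\]
It now suffices to find, for each row \(z\) of \(B\), a flow \(F_z\) with divergence \(\sigma_z\), cost at most \(2^dw_z\), and \(O(1)\) arcs, in constant time.
The flow \(\sum_z\bigl((Bb)_z/w_z\bigr)F_z\) then has all the required properties.

Choose \(k\) with \(w_{z_k}=w_z\).
Consider a line parallel to the \(k\)th axis, given by fixed coordinates \((y_j)_{j\neq k}\).
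On this line, \(\sigma_z\) is a copy of \(\sigma_{z_k}\) multiplied by \(c=\prod_{j\neq k}\sigma_{z_j}(y_j)\).
Place on the line \(c\) times the flow of Lemma~\ref{lem:1d}(iii) for \(z_k\), and let \(F_z\) be the sum of these flows over all such lines.
At most \(3^{d-1}\) lines have \(c\neq0\), and their values \(|c|\) sum to \(\prod_{j\neq k}\norm{\sigma_{z_j}}_1\le2^{d-1}\).
Hence \(F_z\) has \(O(1)\) arcs and costs at most \(2^{d-1}\cdot2w_z\).
\end{proof}

\section{Recovering a transportation map from the flow}\label{sec:recover}

The flow of Lemma~\ref{lem:flow} may pass through points outside \(P\), and it may contain cycles.
One procedure deals with both.

\begin{lemma}\label{lem:recover}
Given a flow with divergence \(\mu\) and at most \(M\) arcs, where \(M\ge2\), we can compute a transportation map of no greater cost in \(O(M\log^2M)\) time.
The map sends mass only from points of positive supply to points of negative supply.
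\end{lemma}

\begin{proof}
The vertices are the at most \(2M\) endpoints of the arcs, identified by sorting.
Each keeps doubly linked lists of its incoming and outgoing arcs, and its \emph{degree} is their total length.
Repeatedly choose an unprocessed vertex \(v\) of minimum current degree.
Process it by applying the following \EMPH{shortcut} for as long as it has both an incoming arc \((u,v)\) and an outgoing arc \((v,u')\):
\begin{quote}
Let \(\delta\) be the smaller of the amounts on the two arcs.
Subtract \(\delta\) from both, and delete each one that reaches zero.
If \(u\neq u'\), create a new arc \((u,u')\) of amount \(\delta\).
\end{quote}
A shortcut preserves the divergence, and by the triangle inequality it does not increase the cost.
It gives a new outgoing arc only to a vertex that already had one, and likewise for incoming arcs.
So once a vertex has been processed, it never again has arcs of both kinds.
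At the end, a vertex with an outgoing arc therefore has positive divergence, and a vertex with an incoming arc has negative divergence.
Every arc thus leads from a point of \(P\) with positive supply to one with negative supply.
Adding up parallel arcs yields the map.

A shortcut deletes at least one arc and creates at most one, so there are never more than \(M\) arcs.
It also lowers the degree of \(v\), because the new arc is not incident to \(v\).
When \(j\) vertices are unprocessed, the chosen one has degree at most \(2M/j\).
The total number of shortcuts is therefore at most \(\sum_{j=1}^{2M}2M/j=O(M\log M)\).
Each takes \(O(\log M)\) time if the unprocessed vertices are kept in a priority queue ordered by degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build \(G\) and \(B\), compute the flow of Lemma~\ref{lem:flow}, and apply Lemma~\ref{lem:recover} with \(M=O(mH^d)\).
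The resulting map costs at most \((1+\eps)\cdot\cost(P,\mu)\).
Since \(m=O(n\eps^{-(d-1)}\log^dn)\) and \(H=O(\log(n/\eps))\), every step runs within \(O(n\eps^{-(d+2)}\log^{4d+2}(n/\eps))\) time.
This is \(n\eps^{-O(d)}\log^{O(d)}n\), because \(\log(n/\eps)=O(\eps^{-1}\log n)\).
\end{proof}

\end{document}
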